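\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ui}{u_{\infty}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dS}{\,\mathrm{d}S}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Logarithms in the low Reynolds number drag]{Summation of the Logarithms in the Low Reynolds Number Drag on a Three-Dimensional Body}
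\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the force exerted by a steady Navier--Stokes stream on a three-dimensional body at small Reynolds number $\eps$. We prove that it has the expansion $\sum_j\eps^jF_j(\eps^2\log\eps)$, where all the functions $F_j$ are holomorphic in one disc. We determine $F_0$ for every smooth body, and $F_1$ for every centrally symmetric one, from the Stokes resistance matrix alone. For the ball this gives the highest power of $\log\eps$ at every order, with its coefficient in closed form. The first two of these coefficients are the values $9/40$ and $27/80$ found formally by Proudman and Pearson and by Chester and Breach.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper describes, to all orders, the logarithmic terms in the small Reynolds number expansion of the force on a body in a uniform stream. The first such terms were obtained by formal matching in \cite{PP,BC,CB}. We show that all of them are generated by a system of ordinary differential equations in the logarithm of the distance to the body, and we use this system to sum them.

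We begin with the equations. Let $\cB\subset\R^3$ be the closure of a bounded smooth domain, and assume that $\Omega=\R^3\setminus\cB$ is connected. Given a unit vector $\ui$ and a Reynolds number $\eps>0$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\begin{aligned}
&-\Delta u+\nabla p+\eps(u\cdot\nabla)u=0,\quad \dv u=0 &&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega,\\
&u(x)\to\ui&&\text{as }|x|\to\infty .
\end{aligned}
\end{equation}
A \emph{Leray solution} is a solution with $\nabla u\in L^2(\Omega)$. One exists for every $\eps$, see \cite[Chapter X]{Galdi}. The force on the body is
\[
F(\eps)=\int_{\partial\Omega}\sigma(u,p)\,n\dS,\qquad \sigma(u,p)=-pI+\nabla u+\nabla u^{\top},
\]
where $n$ points into the fluid. The \emph{resistance matrix} $\K$ is defined as follows: $\K P$ is the force exerted by the Stokes flow ($\eps=0$) with velocity $P$ at infinity. For the unit ball, $\K=6\pi I$.

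The limit $\eps\to0$ is singular, since the convective term cannot be neglected where $|x|\gtrsim1/\eps$. For the unit ball, the normalized drag $d(\eps)=F(\eps)\cdot\ui/(6\pi)$ is given by the classical formula
\begin{equation}\label{classical}
d(\eps)=1+\frac38\eps+\frac9{40}\eps^2\log\eps+c\,\eps^2+\frac{27}{80}\eps^3\log\eps+O(\eps^3).
\end{equation}
The first two terms go back to Stokes and Oseen. The third is due to Proudman and Pearson \cite{PP}, in one of the papers that founded the method of matched asymptotic expansions. Chester and Breach \cite{CB} computed the constant $c$ and the last term. Brenner and Cox \cite{BC} treated bodies of arbitrary shape up to the term $\eps^2\log\eps$. The history is surveyed in \cite{VG}. Recently the calculations have been carried to order $\eps^3$ for the ball \cite{Cubic} and for the flat disc \cite{Os}. The published proofs known to us, by Finn \cite{Finn} and by Fischer, Hsiao and Wendland \cite{FHW}, justify the Stokes limit and the correction of order $\eps$. For plane flow, where the expansion is in powers of $1/\log\eps$, the logarithms were summed by a formal and numerical method in \cite{KWK}.

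To state our results, we set, for $s\in\C$ and $F\in\C^3$,
\begin{gather}
\Gamma(F)=\frac{31\,F\otimes F-7\,(F\cdot F)\,I}{3840\,\pi^2},\qquad \M=\frac{3I-\ui\otimes\ui}{32\pi},\label{Gamma}\\
H(s,F)=F-\K\exp\big(s\Gamma(F)\big)\ui .\label{H}
\end{gather}
By the implicit function theorem, the equation
\begin{equation}\label{F0}
H(s,F_0(s))=0
\end{equation}
has a unique holomorphic solution near $s=0$. The matrix $J(s)=\partial_FH(s,F_0(s))$ satisfies $J(0)=I$. We fix any open disc $\D$ centred at $0$ in which $F_0$ is holomorphic and $J$ is invertible.

Here is the main theorem.

\begin{theorem}\label{th:main}
Let $F_0$ be defined by \eqref{F0}. There exist holomorphic functions $F_j:\D\to\C^3$, $j\geqslant1$, with the following property. For every $n\geqslant1$ there are $\eps_n,C_n>0$ such that every Leray solution of \eqref{NS} with $0<\eps<\eps_n$ satisfies
\begin{equation}\label{main}
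\Big|F(\eps)-\sum_{j=0}^{n-1}\eps^jF_j(\eps^2\log\eps)\Big|\leqslant C_n\eps^n .
\end{equation}
If $\cB=-\cB$, then
\begin{equation}\label{F1}
F_1(s)=J(s)^{-1}\,\K\exp\big(s\Gamma(F_0(s))\big)\,\M F_0(s).
\end{equation}
\end{theorem}

The functions $\eps^{j+2k}(\log\eps)^k$ have pairwise different orders. Hence \eqref{main}, taken for all $n$, determines every Taylor coefficient of every $F_j$. In particular, a term $\eps^a(\log\eps)^k$ can occur only if $2k\leqslant a$, and the terms with $2k=a$ depend on the body only through $\K$. For the ball the two highest families of terms are explicit.

\begin{theorem}\label{th:ball}
If $\cB$ is the unit ball, one can take $\D=\{|s|<20/(9\mathrm e)\}$. The drag has the asymptotic expansion
\[
d(\eps)\sim\sum_{a\geqslant0}\ \sum_{0\leqslant k\leqslant a/2}c_{a,k}\,\eps^a(\log\eps)^k,
\]
where, for every $k\geqslant0$,
\begin{equation}\label{coeff}
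c_{2k,k}=\frac{(2k+1)^{k-1}}{k!}\Big(\frac9{40}\Big)^k,\qquad
c_{2k+1,k}=\frac38\,\frac{(2k+2)^{k}}{k!}\Big(\frac9{40}\Big)^k .
\end{equation}
Thus the coefficient of $\eps^a$ has degree exactly $\lfloor a/2\rfloor$ in $\log\eps$.
\end{theorem}

\begin{remark}
The cases $k=0,1$ of \eqref{coeff} prove \eqref{classical} for some constant $c$. The case $k=2$ gives the terms $\frac{81}{640}\eps^4(\log\eps)^2$ and $\frac{2187}{6400}\eps^5(\log\eps)^2$. We are not aware of even a formal derivation of \eqref{coeff} for $k\geqslant2$. For a general body, the coefficient of $\eps^2\log\eps$ is $F_0'(0)=\K\,\Gamma(\K\ui)\ui$, which is the term obtained formally in \cite{BC}.
\end{remark}

\begin{remark}
We do not evaluate $c$, and we make no claim about the convergence of the series in $j$ in \eqref{main}.
\end{remark}

We construct and justify the matched expansions by the scheme of \cite{Ilin,MNP}. The summation rests on the region $1\ll|x|\ll1/\eps$. There the flow is described by the amplitudes of homogeneous Stokes solutions, which vary slowly with $\log|x|$. Their evolution equation is a renormalization group equation in the sense of Chen, Goldenfeld and Oono \cite{CGO}. We prove that it has no quadratic part, that its cubic part is triangular, and that the block acting on the uniform stream is $\Gamma(F)$.

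Section~\ref{sec:back} collects the linear tools. The inner and outer expansions are built in Section~\ref{sec:match}, and the amplitude equation is derived in Section~\ref{sec:amp}. Section~\ref{sec:sum} sums the logarithms at the formal level. Section~\ref{sec:err} contains the error estimate and the proofs of Theorems~\ref{th:main} and~\ref{th:ball}.

\section{Some background on the Stokes and Oseen systems}\label{sec:back}

We gather here the linear results needed below. A \emph{field} is a pair $(V,\Pi)$ of a velocity and a pressure, and we usually denote it by $V$ alone. We write
\[
\cS V=(-\Delta V+\nabla\Pi,\ \dv V),\qquad N(V,W)=(V\cdot\nabla)W,
\]
and $\cS V=f$ stands for $\cS V=(f,0)$. If $\dv V=0$, then $N(V,W)=\dv(V\otimes W)$. We put $r=|x|$, $\hat x=x/r$ and $\ell=\log r$. We fix a smooth function $\chi$ equal to $1$ for $r\leqslant1$ and to $0$ for $r\geqslant2$. The Stokes fundamental matrix, always taken with its pressure, is
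\[
E(x)=\frac{I+\hat x\otimes\hat x}{8\pi r},\qquad\text{and}\qquad\int_{r=1}\sigma(EG)\hat x\dS=-G\quad(G\in\R^3).
\]
A field has \emph{parity} $\pm1$ (it is even or odd) if $(V(-x),-\Pi(-x))=\pm(V(x),\Pi(x))$.

\begin{definition}
For $m\in\mathbb Z$, the space $\cH_m$ of \emph{log-homogeneous fields of degree $m$} consists of the finite sums $\sum_i\ell^iV_i$. Here each $V_i$ is smooth in $\R^3\setminus\{0\}$, its velocity is homogeneous of degree $m$, and its pressure is homogeneous of degree $m-1$. The kernel of $\cS$ in $\cH_m$ is denoted by $\cN_m$.
\end{definition}

Log-homogeneous functions and tensors are defined in the same way. The derivative $\partial_\ell$ and the shifts $\ell\mapsto\ell+\tau$ act on the polynomial dependence on $\ell$. They commute with differentiation in $x$.

\begin{lemma}\label{lem:ker}
The space $\cN_m$ is finite dimensional and its elements do not contain $\ell$. For $m\geqslant0$ they are polynomials, of parity $(-1)^m$. For $m\leqslant-1$ they are combinations of derivatives of the columns of $E$ and of $\nabla(1/r)$, and they have parity $(-1)^{m+1}$.
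\end{lemma}

\begin{proof}
Extend $V\in\cN_m$ to a tempered distribution. Then $\cS V$ is supported at the origin. After subtracting derivatives of fundamental solutions, we are left with a tempered solution in $\R^3$, hence with a polynomial. It remains to compare degrees.
\end{proof}

The elements of $\cN_m$ with $m\leqslant-1$ are called \emph{multipoles}. Note that $\cN_0$ consists of the constant velocities and that $\cN_{-1}=\{EG:G\in\R^3\}$. The \emph{amplitude} $\pi V\in\cN_m$ of $V\in\cH_m$ is its projection onto $\cN_m$ for the $L^2$ scalar product on the unit sphere, where $\ell=0$. The map $\pi$ preserves parity.

\begin{lemma}\label{lem:G}
For every log-homogeneous $f$ of degree $m-2$, there is a unique $\cG f\in\cH_m$ with $\cS\cG f=f$ and $\pi\cG f=0$. The operator $\cG$ preserves parity and maps polynomials to polynomials.
\end{lemma}

\begin{proof}
Uniqueness is clear, and it implies the statement on parity. Let $f$ be homogeneous. For $z\in\C\setminus\mathbb Z$, the function $r^zf$ extends uniquely to a homogeneous distribution, which is meromorphic in $z$. Its Fourier transform is homogeneous and smooth off the origin \cite[Sections 3.2 and 7.1]{Hor}. We multiply this transform by the inverse of the Stokes symbol, extend in the same way, and transform back. This gives homogeneous fields $V(z)$ of degree $m$, meromorphic in $z$, with $\cS(r^zV(z))=r^zf$. The coefficient of $z^i$ in the Laurent series of $r^zV(z)$ at $0$ lies in $\cH_m$ and solves $\cS V=\ell^if/i!$. We then subtract its amplitude.

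If $f$ is a polynomial, write $f=\Delta^2h$ with $h$ a homogeneous polynomial. Then $(\nabla\dv h-\Delta h,\ \Delta\dv h)$ is a polynomial solution.
\end{proof}

A smooth field $w$ has the \emph{expansion} $\sum_{m\leqslant m_0}V_m$ \emph{at infinity}, with $V_m\in\cH_m$, if each remainder is $O(r^m|\ell|^C)$ for some $C$, where $m$ is the first omitted degree. The corresponding bounds are required for the pressure and for all derivatives. Expansions $\sum_{m\geqslant m_0}V_m$ \emph{at the origin} are defined similarly. In both cases the terms are unique, and we write $\pi_mw=\pi V_m$. By Borel's construction with cut-off functions, every formal series of either kind is the expansion of a smooth field.

\begin{proposition}\label{prop:in}
Let $f\in C^\infty(\overline\Omega)$ have an expansion at infinity. For $m\geqslant0$, let $A_m\in\cN_m$ be given, with finitely many nonzero. Then there is a unique smooth field $w$ in $\overline\Omega$, having an expansion at infinity, such that
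\[
\cS w=f\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega,\qquad\pi_mw=A_m\quad(m\geqslant0).
\]
\end{proposition}

\begin{proof}
Let $f_{m-2}$ be the term of degree $m-2$ of $f$. Choose $w_1$ with expansion $\sum_{m\geqslant0}A_m+\sum_m\cG f_{m-2}$. Then $(f,0)-\cS w_1$ extends to a Schwartz function on $\R^3$. Let $w_2$ be its convolution with the fundamental solution of $\cS$. By Taylor's formula, $w_2$ has an expansion made of multipoles. Let $w_3$ be the decaying Stokes flow in $\Omega$ with boundary value $-w_1-w_2$. It exists, is unique and has a multipole expansion \cite[Chapter V]{Galdi}. Then $w=w_1+w_2+w_3$ is a solution.

If the data vanish, all the terms of $w$ lie in the spaces $\cN_m$, and those with $m\geqslant0$ vanish. Thus $w$ decays, and so $w=0$.
\end{proof}

Let $\mathcal V$ be the space of smooth fields $(v,q)$ in $\R^3\setminus\{0\}$ which have an expansion at the origin and satisfy
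\[
\partial^\alpha v\in L^3(r>1),\qquad\partial^\alpha\nabla v,\ \partial^\alpha q\in L^2(r>1)\qquad\text{for all }\alpha .
\]

\begin{proposition}\label{prop:out}
Let $T$ be a finite sum of products $v'\otimes v''$ with $v',v''\in\mathcal V$. For $m\leqslant-1$, let $A_m\in\cN_m$ be given, with finitely many nonzero. Then there is a unique $v\in\mathcal V$ such that
\[
\cS v+(\ui\cdot\nabla)v=-\dv T\ \text{ in }\R^3\setminus\{0\},\qquad\pi_mv=A_m\quad(m\leqslant-1).
\]
If $T=0$ and the only nonzero datum is $A_{-1}=-EG$, then $\pi_0v=\M G$.
\end{proposition}

\begin{proof}
Put $A_m=0$ for $m\geqslant0$. Starting from a sufficiently negative degree, define
\[
V_m=A_m-\cG\big((\ui\cdot\nabla)V_{m-1}+\dv T_{m-1}\big).
\]
Let $w$ have bounded support and expansion $\sum V_m$. It remains to solve the Oseen system in $\R^3$ with force $f=f_1-\dv T'$ and divergence $g$. Here $T'=(1-\chi)T$, and $f_1,g\in C_c^\infty(\R^3)$ because the errors are flat at the origin. With $\lambda(\xi)=|\xi|^2+i\ui\cdot\xi$, a solution is
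\[
\widehat{w'}=\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\frac{\hat f}{\lambda}-\frac{i\xi\,\hat g}{|\xi|^2},\qquad
\widehat{q'}=\frac{\lambda\hat g-i\xi\cdot\hat f}{|\xi|^2}.
\]
In polar coordinates one sees that $1/\lambda\in L^{3/2}_{\rm loc}$ and $|\xi|/\lambda\in L^3_{\rm loc}$. All derivatives of $T'$ are in $L^{3/2}\cap L^2$, so $\xi^\alpha\widehat{T'}\in L^2\cap L^3$. It follows that $\xi^\alpha\widehat{w'}\in L^{3/2}$, and that $|\xi|\xi^\alpha\widehat{w'}$ and $\xi^\alpha\widehat{q'}$ are in $L^2$. By the Hausdorff--Young inequality, $v=w+w'$ belongs to $\mathcal V$. Since $w'$ is smooth at $0$, the field $v$ has the required amplitudes.

If the data vanish, induction on the degree shows that $v$ has no term of negative degree. Then $v$ solves the homogeneous Oseen system across the origin. Being tempered, it is a polynomial field, and hence zero.

In the last case of the statement, $v=-\mathcal OG$, where $\mathcal O$ is the Oseen fundamental matrix \cite[Section VII.3]{Galdi}:
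\[
\mathcal O=\frac1{4\pi}(\Delta I-\nabla\otimes\nabla)\int_0^{(r-\ui\cdot x)/2}\frac{1-\mathrm e^{-z}}z\,\mathrm dz .
\]
Indeed, $(1-\chi)\mathcal OG$ is a decaying solution with $C_c^\infty$ data, so $\mathcal OG\in\mathcal V$ by the above. The leading term of $\mathcal O$ is $E$. The even part of its term of degree $0$ is
\[
-\frac1{64\pi}(\Delta I-\nabla\otimes\nabla)\big(r^2+(\ui\cdot x)^2\big)=-\M .\qedhere
\]
\end{proof}

We need only one fact about the nonlinear problem. It is due to Babenko \cite{Bab}, see also \cite[Section X.6]{Galdi}.

\begin{theorem}\label{th:bab}
Let $\eps>0$. Every Leray solution of \eqref{NS} is smooth in $\overline\Omega$ and satisfies $u-\ui\in L^q(\Omega)$ for all $q>2$. After addition of a constant, $p\in L^q(\Omega)$ for all $q>3/2$.
\end{theorem}

\section{Construction of the matched expansions}\label{sec:match}

In this section and the next two, $\eps$ and $L$ are independent indeterminates. We will put $L=\log\eps$ at the end. We look for an inner series $\sum\eps^au_a(x)$ and an outer series $\sum\eps^bv_b(y)$, with $y=\eps x$ and $v_0=\ui$, such that
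\begin{align}
&\cS u_a=-\sum_{a'+a''=a-1}N(u_{a'},u_{a''})\ \text{ in }\Omega,\qquad u_a=0\ \text{ on }\partial\Omega,\label{inner}\\
&\cS v_b+(\ui\cdot\nabla)v_b=-\dv\sum_{\substack{b'+b''=b\\ b',b''\geqslant1}}v_{b'}\otimes v_{b''}\ \text{ in }\R^3\setminus\{0\}.\label{outer}
\end{align}

\begin{proposition}\label{prop:match}
There exist solutions $u_a$ $(a\geqslant0)$ of \eqref{inner}, solutions $v_b\in\mathcal V$ $(b\geqslant1)$ of \eqref{outer}, and fields $U_{a,b}(\,\cdot\,;\ell)\in\cH_{a-b}$, all polynomial in $L$, such that
\begin{equation}\label{matching}
u_a\sim\sum_{b\geqslant0}U_{a,b}(x;\log|x|)\ \text{ at infinity},\qquad
v_b\sim\sum_{a\geqslant0}U_{a,b}(y;\log|y|-L)\ \text{ at }0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U^{\rm in}_{a,b}$ and $U^{\rm out}_{a,b}$ be the terms defined by the two relations in \eqref{matching}. By \eqref{inner} and \eqref{outer}, both families satisfy
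\begin{equation}\label{neck}
\cS U_{a,b}=-\sum_{a'+a''=a-1}\ \sum_{b'+b''=b}N(U_{a',b'},U_{a'',b''}).
\end{equation}
By Lemma~\ref{lem:ker}, two solutions of \eqref{neck} with the same right-hand side coincide if they have the same amplitude after a common shift of $\ell$. Below, Propositions~\ref{prop:in} and~\ref{prop:out} are applied to the coefficient of each power of $L$.

Suppose that $v_0,\dots,v_n$ and $u_0,\dots,u_{n-1}$ have been constructed, and that the two families agree where both are defined. Define $u_n$ by \eqref{inner} and
\[
\pi_mu_n=\pi U^{\rm out}_{n,n-m}\quad(0\leqslant m\leqslant n),\qquad\pi_mu_n=0\quad(m>n).
\]
The source has degree at most $n-2$, so $u_n$ has no term of degree larger than $n$. For $b\leqslant n$, the right-hand sides of \eqref{neck} for $U^{\rm in}_{n,b}$ and $U^{\rm out}_{n,b}$ agree. Hence these fields are equal.

Next define $v_{n+1}$ by \eqref{outer} and
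\[
\pi_mv_{n+1}=\pi\,U^{\rm in}_{n+1+m,\,n+1}(\,\cdot\,;\ell-L)\quad(-n-1\leqslant m\leqslant-1),
\]
with $\pi_mv_{n+1}=0$ for $m<-n-1$. The source has degree at least $-n-2$, so $v_{n+1}$ has no term of degree less than $-n-1$. Induction on $a$ in \eqref{neck} gives $U^{\rm out}_{a,n+1}=U^{\rm in}_{a,n+1}$ for $a\leqslant n$.
\end{proof}

We define the \emph{formal force} by
\begin{equation}\label{formalforce}
\cF=\sum_{a\geqslant0}\eps^af_a(L),\qquad f_a(L)=\int_{\partial\Omega}\sigma(u_a)\,n\dS .
\end{equation}

\section{The amplitude equation}\label{sec:amp}

Let $U=\sum_{a,b}\eps^aU_{a,b}$, and let $U^\tau$ be obtained from $U$ by the shift $\ell\mapsto\ell+\tau$. The amplitudes at distance $\mathrm e^\tau$ from the body are
\[
A(\tau)=\pi U^\tau=\sum_{m\in\mathbb Z}A_m(\tau).
\]
Each $A_m$ is a power series in $\eps$, whose coefficients are polynomials in $(\tau,L)$ with values in $\cN_m$. We write $A_0=P$ and $A_{-1}=-EG$. By \eqref{matching},
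\begin{equation}\label{ends}
A_m(0)=\sum_a\eps^a\pi_mu_a,\qquad A_m(-L)=\eps^m\sum_b\eps^b\pi_mv_b .
\end{equation}
This section is devoted to the following result.

\begin{theorem}\label{th:amp}
There exist $(n+1)$-linear maps $\beta_n$ and $\Phi_n$, independent of $\eps$, $\tau$ and $L$, such that
\begin{align}
\partial_\tau A&=\sum_{n\geqslant2}\eps^n\beta_n(A,\dots,A),\label{flow}\\
\cF&=G(\tau)+\sum_{n\geqslant1}\eps^n\Phi_n\big(A(\tau),\dots,A(\tau)\big).\label{flux}
\end{align}
Consider arguments in $\cN_{m_0},\dots,\cN_{m_n}$. Let $\nu$ be the number of multipoles among them, and put $m=n+m_0+\dots+m_n$.
\begin{enumerate}
\item[(i)] The value of $\beta_n$ lies in $\cN_m$. If $m\geqslant0$, it vanishes unless $\nu$ is even and $\nu\geqslant2$. If $m\leqslant-1$, it vanishes unless $\nu$ is odd and $\nu\geqslant3$.
\item[(ii)] The value of $\Phi_n$ vanishes unless $m=-1$, and $\Phi_1=0$ on $\cN_{-1}\times\cN_{-1}$.
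\item[(iii)] If $A=P-EG$ with $P,G\in\R^3$, the component of degree $0$ of $\beta_2(A,A,A)$ is $\Gamma(G)P$.
\end{enumerate}
\end{theorem}

The coefficient of $\eps^a$ in $A$ contains only degrees $m\leqslant a$. Hence the sums above are finite for each power of $\eps$ and each degree.

\subsection{Derivation of the equation}
By \eqref{neck}, we have $\cS U^\tau=-\eps N(U^\tau,U^\tau)$. Thus $U^\tau=A(\tau)-\eps\cG N(U^\tau,U^\tau)$, and iteration gives
\begin{equation}\label{tree}
U^\tau=\sum_{n\geqslant0}\eps^nB_n\big(A(\tau),\dots,A(\tau)\big),
\end{equation}
where $B_0$ is the identity and
\[
B_n(X_0,\dots,X_n)=-\cG\sum_{i=0}^{n-1}N\big(B_i(X_0,\dots,X_i),\,B_{n-1-i}(X_{i+1},\dots,X_n)\big).
\]
With the notation of the theorem, the value of $B_n$ has degree $m$ and parity $(-1)^{m+\nu}$. Since $\partial_\tau U^\tau=\partial_\ell U^\tau$, we obtain \eqref{flow} with $\beta_n=\pi\partial_\ell B_n$, except that the sum starts at $n=1$.

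\begin{proof}[Proof of \eqref{flow} and of (i)]
The conditions on the parity of $\nu$ follow from Lemma~\ref{lem:ker}. If $\nu=0$, then $B_n$ is a polynomial and $\beta_n=0$.

Let $\nu=1$ and $m\leqslant-1$. We show by induction on $n$ that $B_n$ is the restriction of a homogeneous distribution on $\R^3$, so that again $\beta_n=0$. This holds for multipoles. In each term of the sum defining $B_n$, one factor is a polynomial. The other contains one multipole and has negative degree, so the induction hypothesis applies to it. The sum therefore extends to a homogeneous distribution $f$ of degree $m-2$. Its Fourier transform is smooth off the origin and homogeneous of degree $-1-m\geqslant0$. The product of $\hat f$ with the inverse Stokes symbol is then locally integrable and homogeneous. This gives a homogeneous distribution solving $\cS V=f$, and $\cG f$ differs from it by a multipole.

Finally let $n=1$. The only remaining case is $\nu=2$, and it is excluded because then $m\leqslant-1$. Thus $\beta_1=0$.
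\end{proof}

\begin{proof}[Proof of \eqref{flux} and of (ii)]
By \eqref{inner}, for all large $R$,
\[
f_a(L)=\int_{r=R}\Big(\sigma(u_a)-\sum_{a'+a''=a-1}u_{a'}\otimes u_{a''}\Big)\hat x\dS .
\]
Insert the expansions \eqref{matching}. The part of degree $-2$ of the integrand contributes a polynomial in $\log R$, which must be identically equal to $f_a(L)$. Evaluating this polynomial at $\tau$, we see that $\cF$ is the flux through the unit sphere of the part of degree $-2$ of $\sigma(U^\tau)-\eps U^\tau\otimes U^\tau$. Together with \eqref{tree}, this gives \eqref{flux} and the condition $m=-1$. For two arguments in $\cN_{-1}$, the tensor defining $\Phi_1$ is even in $x$, so its flux vanishes.
\end{proof}

\subsection{Computation of the cubic term}

\begin{proof}[Proof of (iii)]
Put $g=-G/(8\pi)$, $\alpha=P\cdot\hat x$ and $\gamma=g\cdot\hat x$. Then $S:=-EG=(g+\gamma\hat x)/r$. We claim that $B_1(A,A)=W+Z$, where
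\[
W=\frac14\big[3\alpha g-\gamma P+(\alpha\gamma-g\cdot P)\hat x\big],\qquad
Z=\frac1{2r}\big[\gamma g+(2\gamma^2-|g|^2)\hat x\big].
\]
The pressure of $W$ is $0$, and that of $Z$ is $\Pi=(2\gamma^2-|g|^2)/r^2$. (The field $Z$ is the quadratic term of Landau's jet.) Indeed,
\[
S=(\Delta I-\nabla\otimes\nabla)\,r\,g,\qquad W=(P\cdot\nabla)(\Delta I-\nabla\otimes\nabla)\,\frac{r^3}{12}\,g,
\]
so that $\dv W=0$ and $\Delta W=(P\cdot\nabla)S$. Direct differentiation gives $\dv Z=0$ and
\begin{gather*}
r^2\Delta Z=3\gamma g+(3|g|^2-12\gamma^2)\hat x,\qquad r^2\nabla\Pi=4\gamma g+(2|g|^2-8\gamma^2)\hat x,\\
r^2(S\cdot\nabla)S=-\gamma g+(|g|^2-4\gamma^2)\hat x .
\end{gather*}
Hence $\Delta Z-\nabla\Pi=(S\cdot\nabla)S$. Both $W$ and $Z$ are odd, so their amplitudes vanish, and the claim follows.

The part $V$ of degree $0$ of $B_2(A,A,A)$ therefore solves
\[
\cS V=-\dv T,\qquad T=P\otimes Z+Z\otimes P+S\otimes W+W\otimes S .
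\]
Since $T$ does not contain $\ell$, we have $\partial_\ell V\in\cN_0$. Thus $V=\ell c+V_0$, with $V_0$ homogeneous, and we must compute the constant vector $c$.

Let $k\in\R^3$. The integral $\int_{r=R}(Ek\cdot\sigma(V)\hat x-V\cdot\sigma(Ek)\hat x)\dS$ equals $(c\cdot k)\log R$ plus a constant. By Green's formula,
\[
c\cdot k=\int_{r=1}Ek\cdot\dv T\dS=-\int_{r=1}\nabla(Ek):T\dS .
\]
The second equality holds because the divergence of a homogeneous vector field of degree $-2$ has zero mean on the sphere. The symmetric part of $\nabla(Ek)$ is $(k\cdot\hat x)(I-3\hat x\otimes\hat x)/(8\pi r^2)$. Writing $\langle\cdot\rangle$ for the mean over the unit sphere, we get
\[
c=-\tfrac12\big\langle(\operatorname{tr}T-3\,\hat x\cdot T\hat x)\,\hat x\big\rangle .
\]
On the unit sphere, $S\cdot\hat x=2\gamma$, $W\cdot\hat x=\frac14(3\alpha\gamma-g\cdot P)$ and $Z\cdot\hat x=\frac12(3\gamma^2-|g|^2)$. Hence
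\begin{align*}
P\cdot Z-3\alpha\,Z\cdot\hat x&=\tfrac12\gamma\,g\cdot P+\alpha|g|^2-\tfrac72\alpha\gamma^2,\\
S\cdot W-3(S\cdot\hat x)(W\cdot\hat x)&=\tfrac34\gamma\,g\cdot P+\tfrac34\alpha|g|^2-\tfrac72\alpha\gamma^2 .
\end{align*}
We have $\langle\gamma\hat x\rangle=g/3$, $\langle\alpha\hat x\rangle=P/3$ and $\langle\alpha\gamma^2\hat x\rangle=(|g|^2P+2(g\cdot P)g)/15$. Therefore
\[
c=-\Big\langle\Big(\tfrac54\gamma\,g\cdot P+\tfrac74\alpha|g|^2-7\alpha\gamma^2\Big)\hat x\Big\rangle
=\frac{31(g\cdot P)g-7|g|^2P}{60}=\Gamma(G)P.\qedhere
\]
\end{proof}

\section{Summation of the logarithms}\label{sec:sum}

We now establish the formal counterpart of Theorem~\ref{th:main}.

\begin{theorem}\label{th:formal}
We have $\cF=\sum_{j\geqslant0}\eps^jF_j(\eps^2L)$, where each $F_j$ is the Taylor series of a function holomorphic in $\D$, and $F_0$ is given by \eqref{F0}. If $\cB=-\cB$, then \eqref{F1} holds.
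\end{theorem}

\subsection{Degrees in the logarithm}
Let $A_{m,a}$ be the coefficient of $\eps^a$ in $A_m$.

\begin{lemma}\label{lem:deg}
The total degree of $A_{m,a}$ in $(\tau,L)$ and the degree of $u_a$ in $L$ are at most $a/2$. For $a\geqslant1$, the degree of $v_a$ in $L$ is at most $(a-1)/2$.
\end{lemma}

\begin{proof}
We argue by induction on $a$. If $a\geqslant1$, the data which determine $v_a$ are the source in \eqref{outer} and the amplitudes $A_{m,a+m}(-L)$ with $m\leqslant-1$. They have degree at most $(a-1)/2$. By uniqueness in Proposition~\ref{prop:out}, so has $v_a$.

The sum in \eqref{flow} starts at $n=2$, so $\partial_\tau A_{m,a}$ has degree at most $a/2-1$. For $m\geqslant0$, the value $A_{m,a}(-L)=\pi_mv_{a-m}$, which is zero if $m>a$, has degree at most $a/2$. Integration from $-L$ to $\tau$ gives the bound for $A_{m,a}$ when $m\geqslant0$. The data which determine $u_a$ now have degree at most $a/2$, and hence so has $u_a$. For $m\leqslant-1$ we have $A_{m,a}(0)=\pi_mu_a$, and we integrate from $0$ to $\tau$.
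\end{proof}

Put $s=\eps^2L$ and $t=\eps^2\tau$. By Lemma~\ref{lem:deg}, we can regroup our series in a unique way as
\[
A_m=\sum_{j\geqslant0}\eps^jA_m^{j}(s,t),\quad\sum_a\eps^au_a=\sum_{j\geqslant0}\eps^ju^{j}(s),\quad\sum_b\eps^bv_b=\sum_{j\geqslant0}\eps^jv^{j}(s),
\]
and $\cF=\sum_{j\geqslant0}\eps^jF_j(s)$. The coefficients are formal power series in $s$ and $t$, and $v^0=\ui$. We call the index $j$ the \emph{level}, and we set the terms of negative level equal to zero.

The fields $u^j$ and $v^j$ satisfy \eqref{inner} and \eqref{outer} with upper indices in place of lower ones, and $F_j$ is the force exerted by $u^j$. Relations \eqref{ends} and \eqref{flow} become
\begin{gather}
A^j_m(s,0)=\pi_mu^j(s),\qquad A^j_m(s,-s)=\pi_mv^{j-m}(s),\label{ends2}\\
\partial_tA=\sum_{n\geqslant2}\eps^{n-2}\beta_n(A,\dots,A).\label{flow2}
\end{gather}

\begin{lemma}\label{lem:level}
We have $A^j_m=0$ for $m>j$. For each level and each degree, \eqref{flux} and \eqref{flow2} contain only finitely many nonzero terms.
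\end{lemma}

\begin{proof}
Let $m\geqslant0$. By Theorem~\ref{th:amp}(i), a nonzero term of degree $m$ in \eqref{flow2} contains at least two multipoles. Hence $m\leqslant n-2+\sum_i\max(m_i,0)$. Suppose that, for all $m\geqslant0$, the terms of $A_m$ of total degree less than $k$ in $(s,t)$ are divisible by $\eps^m$. The inequality shows that the same holds for $\partial_tA_m$. Moreover, $A_m(s,-s)$ is divisible by $\eps^m$, by \eqref{ends2}. Integration from $-s$ to $t$ gives the property with $k+1$ in place of $k$. This proves the first assertion.

Consequently, at a given level, $n$ and the nonnegative $m_i$ are bounded. The negative $m_i$ are then bounded as well, since $n+\sum m_i$ is prescribed.
\end{proof}

\subsection{Proof of Theorem~\ref{th:formal}}
We say that a series in $(s,t)$ is \emph{regular} if it is the Taylor series of a function holomorphic in $\D\times\C$. We say that $u^j$ or $v^j$ is regular if it is a finite combination of fixed fields with coefficients holomorphic in $\D$. By linearity, Propositions~\ref{prop:in} and~\ref{prop:out} take regular data to regular solutions.

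We also use the following fact. Consider a finite linear differential system in $t$ with regular coefficients and source, and with a regular value prescribed at $t=0$ or at $t=-s$. It has exactly one formal solution, and this solution is regular.

We prove by induction on $j$ that $F_j$, $u^j$, $v^j$ and all the $A^j_m$ are regular.

\medskip\noindent\emph{Step 1: the force at level $0$.}
By \eqref{flux}, $G^0=F_0(s)$. By Lemma~\ref{lem:level}, $A_m^0=0$ for $m\geqslant1$. Theorem~\ref{th:amp} and \eqref{ends2} therefore give
\[
\partial_tP^0=\Gamma(F_0)P^0,\qquad P^0(s,-s)=\ui ,
\]
so that $P^0=\exp((t+s)\Gamma(F_0))\ui$. The field $u^0$ is the Stokes flow with velocity $P^0(s,0)$ at infinity. Thus $F_0=\K P^0(s,0)$, which is \eqref{F0}. This equation has only one formal solution. Hence $F_0$, $G^0$, $P^0$ and $u^0$ are regular.

\medskip\noindent\emph{Step 2: the force at level $j\geqslant1$.}
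Assume that everything of level less than $j$ is regular. The field $v^j$ is determined by the $v^i$ with $i<j$ and by the $A_m^{j+m}(s,-s)$ with $m\leqslant-1$. It is therefore regular, and so is $A^j_m(s,-s)$ for $m\geqslant0$.

A nonzero term of $\beta_2$ of degree $m\geqslant0$ contains two multipoles and one polynomial, whose degree is at least $m$. Since $A^0_m=0$ for $m\geqslant1$, the equations for $A^j_1,\dots,A^j_j$ involve no multipole of level $j$. They form a linear system with regular coefficients and source, so these amplitudes are regular.

Write $\equiv$ for equality up to regular terms. By \eqref{flux}, $G^j\equiv F_j$. Thus
\begin{equation}\label{Pj}
\partial_tP^j\equiv\Gamma(F_0)P^j+\big(\Gamma'(F_0)F_j\big)P^0,
\end{equation}
where $\Gamma'$ is the differential of $\Gamma$. This is the linearization, with respect to $F_0$, of the equation for $P^0$. Duhamel's formula gives
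\[
P^j(s,0)\equiv\partial_F\big[\exp(s\Gamma(F))\ui\big]_{F=F_0}F_j .
\]
Apart from $P^j(s,0)$, all the data which determine $u^j$ are regular. Therefore $F_j\equiv\K P^j(s,0)$, that is, $J(s)F_j\equiv0$. Since $J$ is invertible in $\D$, the series $F_j$ is regular. So are $G^j$, $P^j$ and $u^j$.

\medskip\noindent\emph{Step 3: the higher multipoles at level $j\geqslant0$.}
Let $m\leqslant-2$. The value $A^j_m(s,0)=\pi_mu^j$ is regular. A nonzero term of $\beta_2$ of degree $m$ contains three multipoles, all of degree at least $m$. If one of them has degree $m$, the other two have degree $-1$. Hence $A^j_m$ solves a linear equation whose coefficients and source involve only lower levels and the $A^j_{m'}$ with $m<m'\leqslant-1$. By descending induction on $m$, all the $A^j_m$ are regular. This completes the induction on $j$.

\medskip\noindent\emph{Step 4: symmetric bodies.}
Let $\cB=-\cB$. Then $u^0$ is even, while the elements of $\cN_{-2}$ are odd, so $A^0_{-2}(s,0)=0$. The equation for $A^0_{-2}$ in Step 3 is homogeneous. Hence $A^0_{-2}=0$.

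We now repeat Step 2 for $j=1$ and keep track of the regular terms. By Theorem~\ref{th:amp}(ii), the only possible contribution of $\Phi_1$ at level $0$ has degrees $(0,-2)$. It vanishes, so $G^1=F_1$. The terms omitted in \eqref{Pj} come from $\beta_2$ with degrees $(1,-1,-2)$ and from $\beta_3$ with degrees $(0,0,-1,-2)$. Each contains $A^0_{-2}$, so \eqref{Pj} is an equality.

The field $v^1$ has no source, and its only multipole amplitude is $-EF_0$. By Proposition~\ref{prop:out}, $P^1(s,-s)=\M F_0$. Finally, $u^1$ is the sum of two fields. The first is the Stokes flow with velocity $P^1(s,0)$ at infinity. The second has the odd source $-N(u^0,u^0)$ and the odd amplitude $A^1_1(s,0)$. By uniqueness it is odd, so it exerts no force. Thus $F_1=\K P^1(s,0)$, and Duhamel's formula gives
\[
J(s)F_1=\K\exp(s\Gamma(F_0))\,\M F_0 .
\]
This is \eqref{F1}.\qed

\section{Justification of the expansion}\label{sec:err}

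From now on $\eps>0$ is small and $L=\log\eps$. It remains to compare the formal force with the true one.

\begin{theorem}\label{th:err}
Let $N\geqslant6$. There exist $\eps_0,C>0$, depending only on $N$, $\cB$ and $\ui$, such that every Leray solution with $0<\eps<\eps_0$ satisfies
\[
\Big|F(\eps)-\sum_{a=0}^N\eps^af_a(\log\eps)\Big|\leqslant C\eps^{N/2-2}.
\]
\end{theorem}

\subsection{An approximate solution}
Let $R=\eps^{-1/2}$ and $\Sigma=\{R<r<2R\}$. Put
\[
u^{\rm in}=\sum_{a=0}^N\eps^au_a(x),\qquad u^{\rm out}=\sum_{b=0}^N\eps^bv_b(\eps x).
\]
The corresponding pressures are $p^{\rm in}=\sum\eps^ap_a(x)$ and $p^{\rm out}=\eps\sum\eps^bq_b(\eps x)$, where $p_a$ and $q_b$ are the pressures of $u_a$ and $v_b$.

\begin{proposition}\label{prop:app}
There exist a divergence free $\tilde u$ and a pressure $\tilde p\in L^2(\Omega)$, with $\nabla\tilde u\in L^2(\Omega)$ and $\tilde u=u^{\rm in}$ for $r\leqslant R$, such that
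\begin{equation}\label{small}
\eps\|\tilde u-\ui\|_{L^3(\Omega)}\leqslant C\eps^{1/2}.
\end{equation}
Moreover, $\mathcal R=-\Delta\tilde u+\nabla\tilde p+\eps(\tilde u\cdot\nabla)\tilde u$ satisfies
\begin{equation}\label{res}
|\langle\mathcal R,\varphi\rangle|\leqslant C\eps^{N/2-2}\|\nabla\varphi\|_{L^2}\qquad(\varphi\in C_c^\infty(\Omega)^3).
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity, $\eps^bU_{a,b}(\eps x;\log|\eps x|-L)=\eps^aU_{a,b}(x;\log r)$. In view of \eqref{matching}, both $u^{\rm in}$ and $u^{\rm out}$ differ on $\Sigma$ from $\sum_{a,b\leqslant N}\eps^aU_{a,b}$ by $O(\eps^{N/2})$. The same holds for their first two derivatives, and for the pressures and their gradients.

The flux of $u_a$ through a large sphere is zero, since $u_a=0$ on $\partial\Omega$. The flux of $v_b$ through a sphere centred at $0$ is that of its term of degree $-2$. This term is zero if $b<2$. Otherwise it is $U_{b-2,b}$, whose flux is that of $u_{b-2}$, hence zero.

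Let $\chi_R=\chi(\cdot/R)$. By the above, $h=\nabla\chi_R\cdot(u^{\rm in}-u^{\rm out})$ has zero mean on $\Sigma$. Bogovskii's theorem \cite[Section III.3]{Galdi} gives $w_0\in H^1_0(\Sigma)$ with $\dv w_0=h$ and $\|\nabla w_0\|_{L^2}\leqslant C\|h\|_{L^2}$. By scaling, $C$ is independent of $R$, so $\|\nabla w_0\|_{L^2}\leqslant C\eps^{N/2-1/4}$. We set
\[
\bar u=\chi_Ru^{\rm in}+(1-\chi_R)u^{\rm out},\qquad\tilde u=\bar u-w_0,\qquad\tilde p=\chi_Rp^{\rm in}+(1-\chi_R)p^{\rm out}.
\]

By \eqref{matching}, there is an exponent $\kappa$ such that, for $1\leqslant a,b\leqslant N$,
\begin{equation}\label{bounds}
\begin{aligned}
|\eps^au_a(x)|&\leqslant C\eps^{a/2}|L|^\kappa&&\text{for }r\leqslant2R,\\
|\eps^bv_b(\eps x)|&\leqslant Cr^{-b}|L|^\kappa&&\text{for }R\leqslant r\leqslant1/\eps,\\
\|v_b\|_{L^3\cap L^\infty(|y|>1)}&\leqslant C|L|^\kappa .
\end{aligned}
\end{equation}
Since $u_0$ is bounded, these estimates give $\|\bar u\|_{L^\infty}\leqslant C$ and $\|\bar u-\ui\|_{L^3}\leqslant CR$. Together with the bound on $w_0$, this proves \eqref{small}.

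By \eqref{inner} and \eqref{outer}, the Navier--Stokes residuals of $u^{\rm in}$ and $u^{\rm out}$ are the divergences of
\[
T^{\rm in}=\sum_{\substack{a,a'\leqslant N\\ a+a'\geqslant N}}\eps^{1+a+a'}u_a\otimes u_{a'},\qquad
T^{\rm out}=\sum_{\substack{b,b'\leqslant N\\ b+b'>N}}\eps^{1+b+b'}(v_b\otimes v_{b'})(\eps x).
\]
Hence the residual of $(\bar u,\tilde p)$ is $\dv(\chi_RT^{\rm in}+(1-\chi_R)T^{\rm out})$ plus a function which is supported in $\overline\Sigma$ and is $O(\eps^{N/2})$. By \eqref{bounds}, the tensor has $L^2$ norm $O(\eps^{N/2})$. The function has $L^{6/5}$ norm $O(\eps^{N/2-5/4})$. The correction $w_0$ adds the divergence of a tensor whose $L^2$ norm is at most
\[
\|\nabla w_0\|_{L^2}+C\eps\|w_0\|_{L^2}+\eps\|w_0\|_{L^4}^2\leqslant C\eps^{N/2-1/4}.
\]
Sobolev's inequality now gives \eqref{res}.
\end{proof}

\subsection{Estimate of the error}

\begin{proof}[Proof of Theorem~\ref{th:err}]
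Let $w=u-\tilde u$. By Theorem~\ref{th:bab} and Proposition~\ref{prop:app}, we have $w\in L^3$ and $\nabla w,\ p-\tilde p\in L^2$. Moreover, $w=0$ on $\partial\Omega$, $\dv w=0$ and
\[
-\Delta w+\nabla(p-\tilde p)+\eps(u\cdot\nabla)w+\eps(w\cdot\nabla)(\tilde u-\ui)=-\mathcal R .
\]
We test this equation with $\chi(\cdot/k)w$ and let $k\to\infty$. The gradient of the cut-off is bounded in $L^3$ and supported in $\{r\geqslant k\}$, while $u$ is bounded and $w\in L^3\cap L^6$. Hence all the terms containing this gradient tend to zero. We obtain
\[
\|\nabla w\|_{L^2}^2\leqslant C\eps\|\tilde u-\ui\|_{L^3}\|\nabla w\|_{L^2}^2+C\eps^{N/2-2}\|\nabla w\|_{L^2}.
\]
By \eqref{small}, for small $\eps$,
\begin{equation}\label{H1}
\|\nabla w\|_{L^2}+\|w\|_{L^6}\leqslant C\eps^{N/2-2}.
\end{equation}

Let $\zeta\in\R^3$, and fix a divergence free $\varphi\in C_c^\infty(\R^3)^3$ which equals $\zeta$ near $\cB$. Then
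\[
F(\eps)\cdot\zeta=-\int_\Omega\Big((\nabla u+\nabla u^\top):\nabla\varphi+\eps(u\cdot\nabla)u\cdot\varphi\Big)\,\mathrm dx .
\]
By \eqref{inner}, the same expression with $u^{\rm in}$ in place of $u$ equals $\sum_{a\leqslant N}\eps^af_a(L)\cdot\zeta+O(\eps^N)$. For small $\eps$ we have $u-u^{\rm in}=w$ on the support of $\varphi$, so \eqref{H1} gives the result.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:ball}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:err} with $N=2n+4$, and put $s=\eps^2\log\eps$. By Theorem~\ref{th:formal}, $\sum_{a\leqslant N}\eps^af_a(\log\eps)$ is the sum of the monomials $\eps^js^k$ of $\sum_j\eps^jF_j(s)$ with $j+2k\leqslant N$. Those with $j\geqslant n$ are $O(\eps^n)$. For $j<n$, the Taylor series of $F_j$ converges, so the omitted monomials have sum $O(\eps^N)$. This proves \eqref{main}. Formula \eqref{F1} is part of Theorem~\ref{th:formal}.
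\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
Write $F=6\pi h$ and $z=9s/40$. By \eqref{Gamma}, $\Gamma(F)F=\frac9{40}(h\cdot h)F$. Since $\K=6\pi I$,
\[
H(s,F)=6\pi\exp(s\Gamma(F))\big[\mathrm e^{-z\,h\cdot h}h-\ui\big].
\]
Let $\theta=\sum_{k\geqslant1}k^{k-1}(2z)^k/k!$ be the solution of $\theta=2z\mathrm e^{\theta}$ which vanishes at $z=0$. It is holomorphic and satisfies $|\theta|<1$ when $|2z|<1/\mathrm e$, that is, when $|s|<20/(9\mathrm e)$. In this disc,
\[
F_0=6\pi\mathrm e^{\theta/2}\ui,\qquad J=\mathrm e^{-\theta/2}\exp(s\Gamma(F_0))\,(I-\theta\,\ui\otimes\ui),
\]
so $J$ is invertible. Since $6\pi\M\ui=\frac38\ui$, formula \eqref{F1} gives
\[
F_1=6\pi\cdot\frac38\,\frac{\mathrm e^{\theta}}{1-\theta}\,\ui .
\]
Lagrange's inversion formula (see \cite{Lambert}) yields
\[
\mathrm e^{\theta/2}=\sum_{k\geqslant0}\frac{(2k+1)^{k-1}}{k!}z^k,\qquad
\frac{\mathrm e^{\theta}}{1-\theta}=\sum_{k\geqslant0}\frac{(2k+2)^{k}}{k!}z^k .
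\]
Inserting these series in \eqref{main}, we obtain \eqref{coeff}.
\end{proof}

\end{document}
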